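\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}

\title{Tight and Nearly Tight Bounds for Deterministic Wake-up\\ of Multi-Channel Single-Hop Radio Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic wake-up of $n$ stations that share $b$ channels, with neither collision detection nor a global clock. Up to $k$ stations are activated at arbitrary times.
For known $k$, we give an algorithm with time $O(1+\frac kb\log n)$. This is optimal for all $b$ when $k\le n^{1-\Omega(1)}$, and it gives time $O(n\log n)$ for the classical single-channel problem.
For unknown $k$, we obtain time $O(1+\frac kb\log n\log\log k)$ when $b\ge\log\log k$, and time $O(bk\log n\log^{1/b}k/\log\log k)$ otherwise. On one channel we save a further factor of $\log\log\log k$.
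We also show that not knowing $k$ has a cost. The factor $\log\log k$ is necessary for $\log\log n\le b\le 2^{\log^{1/4}n}$. For smaller $b$, our bounds are optimal up to a factor of $O((\log\log n)^2)$, so the exponent $1/b$ cannot be improved for any constant~$b$.
\end{abstract}

\section{Introduction}

In a multi-channel single-hop radio network, $n$ stations share $b$ channels, and a station may use all of them in the same round. A message is heard when its sender is the only station transmitting on its channel. An adversary activates up to $k$ stations at times of its choice, and each of them counts rounds from its own activation. The network is woken up when a message is heard for the first time.

Chlebus, De Marco and Kowalski~\cite{CDK} showed that deterministic algorithms need $\Omega(\frac kb\log\frac nk)$ rounds, even when $k$ is known and all activations are simultaneous. The natural question is whether this bound can be attained with arbitrary activation times. For $k\le n^{1-\Omega(1)}$, we show that it can if $k$ is known, and that it cannot if $k$ is unknown.

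\paragraph{Our results.}
For known $k$, the network can be woken up in time $O(1+\frac kb\log n)$ (Theorem~\ref{thm:known}).

For unknown $k$, a single algorithm (Theorem~\ref{thm:general}) achieves time
\[
O\Bigl(\frac{b\,k\log n\,\log^{1/b}k}{\log\log k}\Bigr)\ \text{ if } b\le\log\log k,
\qquad
O\Bigl(1+\frac kb\log n\log\log k\Bigr)\ \text{ if } b\ge\log\log k .
\]
For $b=1$, a specialized algorithm (Theorem~\ref{thm:one}) achieves time
\[
O\Bigl(\frac{k\log n\log k}{\log\log k\,\log\log\log k}\Bigr).
\]

Conversely (Theorems~\ref{thm:lbmany} and~\ref{thm:lbfew}), for every deterministic algorithm there is a $k$ with $b\le k\le n$ for which it needs time
\[
\Omega\Bigl(\frac{k\log n\,\log^{1/b}n}{(\log\log n)^{2+1/b}}\Bigr)\ \text{ if } b\le\log\log n,
\qquad
\Omega\Bigl(\frac kb\log n\log\log n\Bigr)\ \text{ if } b\le 2^{\log^{1/4}n}.
\]
The value of $k$ has to depend on the algorithm, by Theorem~\ref{thm:known}. Thus the least possible worst-case time per activated station is $\Theta(\frac1b\log n\log\log n)$ for $\log\log n\le b\le2^{\log^{1/4}n}$, the worst case being taken over $k\ge b$. For fewer channels, a gap of $O((\log\log n)^2)$ remains.

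Like the earlier algorithms discussed next, ours are obtained by the probabilistic method.

\paragraph{Previous work.}
For unknown $k$, Chlebus et al.~\cite{CDK} obtained time $O(k\log n\log^{1/b}k)$ in general, and time $O(\frac kb\log n\log(b\log n))$ when $b>\log(128b\log n)$. Theorem~\ref{thm:general} improves the first bound by a factor of $\log\log k$ for constant $b$, and replaces $\log(b\log n)$ by $\log\log k$ in the second.

For one channel, G\k{a}sieniec, Pelc and Peleg~\cite{GPP} obtained time $O(n\log^2n)$. Schedules for known and for unknown $k$ were later studied as radio synchronizers~\cite{CGK} and universal radio synchronizers~\cite{CK}, respectively. Chlebus et al.~\cite{CGKR} proved the bound $O(k\log n\log k)$, and Czumaj and Davies~\cite{CD1,CD2} improved it to $O(k\log n\log k/\log\log k)$. To our knowledge this was the best bound in general, whether or not $k$ is known, and no lower bound separated the two kinds of synchronizers.

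\paragraph{Related work.}
With a global clock and one channel, De Marco and Kowalski~\cite{DK} obtained time $\Theta(k\log\frac nk+1)$ for known $k$ and $O(k\log n\log\log n)$ for unknown $k$.

The lower bounds for randomized contention resolution in~\cite{DKS,Cai} exploit the fact that transmissions required at many time scales add up and congest the channel. The same effect drives our lower bounds, but against deterministic schedules the adversary must also cancel the transmissions in uncongested slots. For this we build on the parity argument of Clementi, Monti and Silvestri~\cite{CMS}, also used in~\cite{CDK}, and on greedy covering~\cite{Lov}. Lemma~\ref{lem:source} is in the spirit of decompositions into concentrated measures~\cite{Aus}, and Lemma~\ref{lem:priced} is in the spirit of entropy compression~\cite{MT}.

In the algorithms, stages and geometrically spaced probabilities across channels come from~\cite{CDK}. Truncating an activation pattern and tolerating a load of order $\log\log k$ come from~\cite{CD1,CD2}. Fact~\ref{fact:probes} is the usual device for proving that random graphs have unique neighbors.

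\paragraph{Structure of this document.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:block} proves two results on set systems, from which Section~\ref{sec:lower} derives the lower bounds. Sections~\ref{sec:known}--\ref{sec:one} present the algorithms and depend only on Section~\ref{sec:prelim}.

\section{Technical Preliminaries}\label{sec:prelim}

We write $\lg$ for $\log_2$ and put $\ell=\lg n$, where $n\ge2$. In asymptotic bounds, $\log x$ means $\max(1,\lg x)$. The stations know $n$, $b$ and their own names. We assume $b\le n$, since otherwise one round suffices.

\paragraph{Schedules and activation patterns.}
Stations receive no feedback before the first successful transmission. A deterministic algorithm therefore assigns to each station a \emph{schedule}, which is a set of pairs $(\beta,a)$ of a channel and an \emph{age} $a\ge0$. A station activated at step $\sigma$ transmits in the \emph{slots} $(\beta,\sigma+a)$ for all these pairs. A slot with exactly one transmitter is a \emph{success}.

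An \emph{activation pattern} lists the activated stations and their activation steps, the first of which is~$0$. Let $\tau(k)$ be the least $T$ such that every pattern with at most $k$ stations has a success before step~$T$. There are at most $(nT+1)^k$ ways to activate at most $k$ stations before step~$T$.

\paragraph{Probabilistic facts.}
The first fact follows from $1-p\ge4^{-p}$ for $0\le p\le\frac12$.

\begin{fact}\label{fact:one}
Consider independent events whose probabilities are at most $\frac12$ and sum to $\lambda$. None of them occurs with probability at least $4^{-\lambda}$, and exactly one occurs with probability at least $\lambda4^{-\lambda}$.
\end{fact}

We sometimes single out certain transmissions as \emph{probes}. We reveal all the other transmissions first, and then the probes one by one. A probe \emph{hits} if its slot is already occupied.

\begin{fact}\label{fact:probes}
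If no slot containing a probe is a success, then at least half of the probes hit.
\end{fact}

Indeed, each probe that does not hit is followed by a probe in the same slot, and that probe hits.

\paragraph{Very many channels.}
There is a constant $c_0\ge1$ with the following property~\cite{KG,CMS}. For every $k\le n$ there are at most $c_0k\ell$ sets of stations such that every nonempty set of at most $k$ stations meets one of them in exactly one element.

If $b\ge4c_0\ell$, our algorithms reserve $\lfloor b/2\rfloor$ channels and apply such a family on them at age~$0$, with parameter $k_0=\lfloor\lfloor b/2\rfloor/(c_0\ell)\rfloor$. This succeeds at step $0$ unless more than $k_0$ stations are activated at that step. If $b<4c_0\ell$, put $k_0=1$. Halving $b$ in the first case changes our upper bounds only by a constant factor. When proving them, we may therefore assume that
\begin{equation}\label{eq:k0}
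\text{at least $k_0$ stations are activated at step $0$, where $k_0\ge1$ and $k_0=\Omega(b/\ell)$.}
\end{equation}

\section{Blocking Families}\label{sec:block}

In this section and the next, $n$ is sufficiently large and $d=\ell/200$.

Let $\Sigma$ be a finite set of slots. Let $\mathcal F$ be an indexed family of $N$ subsets of $\Sigma$, called \emph{members}, where $\sqrt n\le N\le n$. Note that $e^d\le N^{0.015}$. Let $\mathcal F_0\subseteq\mathcal F$ contain at least $N/4$ members. A subfamily is \emph{blocking} if it meets $\mathcal F_0$ and no slot belongs to exactly one of its members. The \emph{parity vector} of a subfamily records, for each slot, the number of its members that contain the slot, modulo~$2$.

We give two conditions for the existence of a small blocking subfamily. In both, \emph{high} slots belong to many members and are mostly handled by covering them twice. The other slots are handled by parity.

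\begin{lemma}\label{lem:cover}
Let $\ell\le K\le n^{1/100}$ and $|\Sigma|\le K\ell^2$. Suppose that $\Sigma$ is partitioned into high, low and exceptional slots so that:
\begin{itemize}
\item each high slot belongs to at least $N(\lg\ell)/K$ members;
\item each member contains at most $d/\lg\ell$ low slots;
\item there are at most $K/\ell$ exceptional slots.
\end{itemize}
Then there is a blocking subfamily of size $O(K)$.
\end{lemma}

\begin{proof}
Add one more high slot, contained exactly in the members of $\mathcal F_0$. Put $\lambda=\lg\ell$. Let $U$ be a nonempty set of high slots, and suppose that $O(K)$ members have already been used. We first find a subfamily of unused members that covers a quarter of $U$, has even parity on all slots that are not high, and has size
\begin{equation}\label{eq:group}
O\bigl(K/\ell+\min(K/\lambda,|U|)\bigr).
\end{equation}

Put $g=\lceil\lambda|U|/(4K)\rceil$ and $p=\lceil|U|/(2g)\rceil\le\min(2K/\lambda+1,|U|)$. If $U'\subseteq U$ and $|U'|\ge|U|/2$, then a member contains on average at least $\lambda|U|/(2K)$ slots of $U'$. Members with fewer than $g$ such slots contribute less than $\lambda|U|/(4K)$ to this average. Hence at least $N/(4K)$ members contain $g$ slots of~$U'$.

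A \emph{pass} picks $p$ members in turn. It assigns to each of them $g$ of its slots in $U$ that were not assigned earlier in the pass. Perform $\lceil K/(\ell p)\rceil$ passes, always picking unused members. This gives a sequence of $z$ distinct members, where $K/\ell\le z\le p+K/\ell$. Each pick has at least $N/(5K)$ options.

There are at most $\ell^{3y}(1+\ell^{-3})^{|\Sigma|}$ sets of at most $y$ low slots. Taking $y=zd/\lg\ell$ shows that the sequences have at most $(2e\cdot2^{3d})^z$ parity vectors on the slots that are not high. So at least $N^{0.9z}$ sequences share one such vector. Fix one of them, $B$. At most $2^z(zN)^{z/2}<N^{0.9z}$ sequences have at least half of their entries in $B$. Thus some sequence $A$ with the same vector has more than half of its entries outside $B$. In some pass of $A$, more than $p/2$ entries lie outside $B$, and they cover at least $pg/2\ge|U|/4$ slots of $U$. The symmetric difference of $A$ and $B$ is the required subfamily.

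Apply this repeatedly, with $U$ the set of high slots not yet covered. There are $O(\ell)$ iterations, and $|U|>K$ in only $O(\lambda)$ of them. Since $|U|$ decreases geometrically, the sizes~\eqref{eq:group} sum to $O(K)$. Then cover all high slots a second time with new members. The union of all the subfamilies obtained is blocking.
\end{proof}

For a tight bound we cannot afford to cover every high slot. In the rest of this section, $K$ is an integer with $\ell\le K\le2^{\ell^{1/3}}$, and $\mathcal F$ is priced in the following sense.

\begin{definition}[Priced families]\label{def:priced}
The family $\mathcal F$ is \emph{priced} if every slot $s$ is either high or low and has a price $q_s\in[\ell^{-1/20},1]$, so that:
\begin{itemize}
\item $\sum_sq_s\le Kd$;
\item each high slot $s$ belongs to at least $N/(q_sK)$ members;
\item for each member, the sum of $\ln(1/q_s)$ over its low slots is at most $d$.
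\end{itemize}
\end{definition}

In particular $|\Sigma|\le K\ell^2$. Put $\theta=\ell^{-1/2}$.

\begin{definition}[Sources]\label{def:source}
A \emph{source} is a distribution $\mu$ on $\mathcal F$, together with a set $y(x)$ of high slots of each member $x$, with the following properties, where $p_s=\Pr_\mu[s\in y(x)]$.
\begin{enumerate}
\item[(a)] $\mu(x)\le2^{\ell^{0.95}}/N$ for all $x$.
\item[(b)] $\sum_{s\in y(x)}q_s^2\le d$ for all $x$.
\item[(c)] $\E_\mu\exp\bigl(\theta\sum_{s\in y(x)}\gamma_s\bigr)\le\exp\bigl(\theta\sum_sp_s(e^{\gamma_s}-1)\bigr)$ for all real numbers $\gamma_s$.
\end{enumerate}
\end{definition}

For example, the uniform distribution on $\mathcal F_0$ with $y(x)=\emptyset$ is a source, which we call \emph{trivial}. In the next two lemmas, $s$ ranges over the high slots.

\begin{lemma}\label{lem:source}
For any weights $w_s\ge0$, there is a source with $\sum_sw_sp_s\ge\sum_sw_s/(4q_sK)$.
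\end{lemma}

\begin{proof}
Put $\rho=\sum_sw_s/(q_sK)$, and assume $\rho>0$. Write $w(y)=\sum_{s\in y}w_s$ and $\nu(y)=\sum_{s\in y}q_s^2$. Pick a uniformly random member, and thin its high slots at random to a set $y$ with $\Pr[s\in y]=1/(q_sK)$. The variable $w(y)-\rho\nu(y)/(2d)$ has mean at least $\rho/2$ and never exceeds $K\rho$. So at least $N/(4K)$ members contain a set $y$ of high slots with
\[
w(y)\ge\rho/4+\rho\nu(y)/(2d).
\]
If $\nu(y)>d$, retain slots of $y$ in decreasing order of $w_s/q_s^2$ until $\nu$ first reaches $d/2$. We obtain a family $\mathcal F'$ of at least $N/(4K)$ members, with sets $y(x)$ satisfying $w(y(x))\ge\rho/4$ and (b). In particular $|y(x)|\le\ell^{1.1}$. Put $y(x)=\emptyset$ outside $\mathcal F'$.

Choose a nonnegative vector $p$ that maximizes
\[
e^{-\theta\sum_sp_s}Z(p),\qquad\text{where}\quad Z(p)=\sum_{x\in\mathcal F'}\ \prod_{s\in y(x)}p_s^\theta .
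\]
The maximum exists because this function is continuous and tends to $0$ at infinity. For $x\in\mathcal F'$, let $\mu(x)=\prod_{s\in y(x)}p_s^\theta/Z(p)$. Comparing $p$ with the vector $(p_se^{\gamma_s})$ gives the inequality in (c). It is an equality at $\gamma=0$, so the derivatives of its two sides agree there. This shows that $p_s=\Pr_\mu[s\in y(x)]\le1$.

Comparing $p$ with the constant vector $1/|\Sigma|$ gives
\[
Z(p)\ge e^{-\theta}\,\frac N{4K}\,|\Sigma|^{-\theta\ell^{1.1}}\ge N2^{-\ell^{0.95}},
\]
which implies (a). Finally, $\sum_sw_sp_s=\E_\mu w(y(x))\ge\rho/4$.
\end{proof}

Put $c_s=1+2\ln(1/q_s)$, so that $1\le c_s\le\ln\ell$. Given sources $(\mu_i,y_i)$, we say that a tuple $(x_1,\dots,x_m)$ \emph{guards} the slots of $\bigcup_iy_i(x_i)$. Its $i$th \emph{private set} is $Y_i=y_i(x_i)\setminus\bigcup_{j\ne i}y_j(x_j)$.

\begin{lemma}\label{lem:closed}
There are $m=O(K)$ sources and a nonempty set $\cR$ of $m$-tuples of distinct members, such that every $R\in\cR$ has the following properties.
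\begin{enumerate}
\item[(1)] $R$ has an entry in $\mathcal F_0$, and it guards all but $O(Kd)$ high slots.
\item[(2)] $\sum_{s\in Y_i}c_s\le5d$ for every $i$.
\item[(3)] For every $i$, at least $N^{1-o(1)}$ tuples of $\cR$ agree with $R$ outside position $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a list of sources with marginals $p^j_s$, put $\psi_s=c_s\prod_j(1-p^j_s/2)$ and $\Psi=\sum_s\psi_s$. By Lemma~\ref{lem:source}, we can choose $K$ sources in turn so that
\[
\sum_sc_s\Bigl(1-\frac1{8q_sK}\Bigr)^{K-j}\prod_{h\le j}\Bigl(1-\frac{p_s^h}2\Bigr)
\]
does not increase with $j$. Then $\Psi\le\sum_sc_se^{-1/(8q_s)}=O(\sum_sq_s)=O(Kd)$.

While some source in the list has $\sum_sp^i_s\psi_s>d$, append another copy of it. Each copy lowers $\Psi$ by more than $d/2$, so this happens $O(K)$ times. Finally append the trivial source, and let $m$ be the length of the list.

Draw $x_i\sim\mu_i$ independently. By property (c), all numbers $w_s\in[0,1]$ satisfy
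\[
\E\exp\Bigl(\theta\sum_{s\notin y_j(x_j)}w_s\Bigr)\le\exp\Bigl(\theta\sum_sw_s\bigl(1-p^j_s/2\bigr)\Bigr),
\qquad
\E\exp\Bigl(\theta\sum_{s\in y_i(x_i)}w_s\Bigr)\le\exp\Bigl(2\theta\sum_sp^i_sw_s\Bigr).
\]
Apply the first inequality for each $j\ne i$ in turn, conditioning on the remaining entries, and then apply the second. Since $1-p^i_s/2\ge\frac12$, we obtain
\[
\E\exp\Bigl(\frac\theta{\ln\ell}\sum_{s\in Y_i}c_s\Bigr)\le\exp\Bigl(\frac{4\theta}{\ln\ell}\sum_sp_s^i\psi_s\Bigr)\le\exp\Bigl(\frac{4\theta d}{\ln\ell}\Bigr).
\]
So (2) fails with probability at most $m\exp(-\theta d/\ln\ell)=o(1)$. The entries are distinct with probability $1-o(1)$, by (a). The expected number of unguarded high slots is at most $\Psi$. Hence the tuples of distinct members that satisfy (1) and (2) have total probability at least~$\frac12$.

A \emph{line} in direction $i$ consists of all tuples with prescribed entries outside position $i$. While the remaining tuples on some line form a nonempty set of $\mu_i$-measure less than $1/(4m)$, delete them. Each line is emptied at most once, so the total probability deleted is at most $\frac14$. Let $\cR$ be the set that remains. Property (3) follows from~(a).
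\end{proof}

\begin{lemma}\label{lem:priced}
A priced family has a blocking subfamily of size $O(K)$.
\end{lemma}

\begin{proof}
Take $\cR$ and $m$ from Lemma~\ref{lem:closed}. Let $C$ be a large constant, and suppose that no blocking subfamily has size at most $2(m+CK)$.

A \emph{state} is a triple $(i,S,h)$, where $i$ is a position, $S$ is a set of slots containing all the low ones, and $h\le CK$ is a nonnegative integer. An \emph{$i$-partial tuple} is a tuple of $\cR$ with its $i$th entry deleted. For $v\in\mathbb F_2^S$, let $f(v)$ be the number of $i$-partial tuples $P$ such that:
\begin{itemize}
\item $P$ guards $\Sigma\setminus S$; and
\item there is a set $B$ of at most $h$ members, disjoint from $P$, such that $P\cup B$ has parity vector $v$ on $S$.
\end{itemize}
We fix one such $B$ for each pair $(P,v)$ and call it the \emph{witness}. The \emph{value} of the state is $\|f\|=(\sum_vf(v)^4)^{1/4}$.

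\medskip\noindent\emph{Claim.} If $h+1\le CK$, then some state $(j,S',h+1)$ with $S\subseteq S'$ and $|S'\setminus S|\le5d$ has value at least $N^{1/7}\|f\|$.

\medskip
To prove this, let $f_x(v)$ count those tuples $P$ counted by $f(v)$ for which $x$ completes $P$ to a tuple of $\cR$ and is not in the witness. By (3), $\sum_xf_x(v)\ge N^{1-o(1)}f(v)$. Convexity then gives $\sum_xf_x(v)^4\ge N^{1-o(1)}f(v)^4$. Write $\bar x$ for the indicator vector of $x$ on $S$, and put
\[
F(v)=\sum_xf_x(v+\bar x),\qquad G(v)=\max_xf_x(v+\bar x).
\]
By H\"older's inequality,
\[
N^{1-o(1)}\|f\|^4\le\sum_v\sum_xf_x(v+\bar x)^4\le\sum_vF(v)G(v)^3\le\|F\|\,\|G\|^3 .
\]
Adding $x$ to the witness shows that the state $(i,S,h+1)$ has value at least $\|G\|$. So we may assume $\|G\|<N^{1/7}\|f\|$, and then $\|F\|\ge N^{4/7-o(1)}\|f\|$.

Fix $v$ with $F(v)>0$. The number $F(v)$ counts distinct tuples $R\in\cR$ that guard $\Sigma\setminus S$. Each has a witness $B_R$, disjoint from $R$, such that $E_R=R\cup B_R$ has parity vector $v$ on $S$. Suppose that two of them satisfy $R\cap E_{R'}=R'\cap E_R=\emptyset$. Then $E_R\mathbin\triangle E_{R'}$ has even parity on $S$ and contains the disjoint tuples $R$ and $R'$. It is therefore blocking, contrary to our assumption.

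Hence $R\cap E_{R'}\ne\emptyset$ for at least half of the ordered pairs $(R,R')$, and some $E_{R'}$ meets at least half of the tuples $R$. It follows that some member $x$ occupies some position $j$ in at least $F(v)/(2m(m+h))$ of these tuples.

Label each of the latter tuples by $j$, $x$, its private set $Y=Y_j$, and the parity vector of $E_R$ on $Y$. By (2) and (b), the number of labels with given $j$ and $x$ is at most
\[
\sum_{Y\subseteq y_j(x)}2^{|Y|}\exp\Bigl(5d-\sum_{s\in Y}c_s\Bigr)\le e^{5d}\prod_{s\in y_j(x)}(1+q_s^2)\le e^{6d}.
\]
So we can associate with $v$ a label shared by at least $N^{-o(1)}e^{-6d}F(v)$ tuples. There are at most $mNe^{6d}$ labels in total. Fix a label whose associated vectors $v$ contribute at least the fraction $1/(mNe^{6d})$ of $\sum_vF(v)^4$.

Delete $x$ from the tuples with this label, and put $S'=S\cup Y$. The resulting $j$-partial tuples guard $\Sigma\setminus S'$. Those that come from the same $v$ are distinct and, together with their witnesses, have the same parity vector on $S'$. Different vectors $v$ give different parity vectors on $S'$. Also $|Y|\le5d$. The value of $(j,S',h+1)$ is therefore at least
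\[
N^{-1/4-o(1)}e^{-7.5d}\|F\|\ge N^{4/7-1/4-0.12}\|f\|\ge N^{1/7}\|f\| .
\]
This proves the Claim.

By (1) and (2), there is a state with $h=0$ and value at least $1$ in which $S$ contains $O(Kd)$ high slots. Applying the Claim $h$ times gives a state of value at least $N^{h/7}$ in which $S$ contains at most $O(Kd)+5dh$ high slots.

We now bound this value from above. The set of low slots on which $P\cup B$ has odd parity satisfies $\prod q_s\ge e^{-(m+h)d}$. There are at most $e^{(m+h)d}\prod_s(1+q_s)\le e^{(m+h+K)d}$ such sets. So $f$ is nonzero on at most $N^{O(K)}e^{6dh}$ vectors. Since $f\le N^m$, we get $\|f\|\le N^{O(K)+h/40}$, where the implied constant does not depend on $C$. For $h=\lfloor CK\rfloor$ and large $C$, this is a contradiction.
\end{proof}

\section{Two Lower Bounds}\label{sec:lower}

Fix a deterministic algorithm. We look for a range of ages in which almost every channel is used either heavily or sparsely, and then apply Section~\ref{sec:block}.

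Let $Q$ be the least power of two that is at least $\ell^{10}$. Let $\kappa$ be a power of two, possibly smaller than $1$, with $b\kappa\le\ell^2$. Up to a constant factor, $\kappa$ will be the number of rounds blocked per activated station.

For a nonempty set $X$ of stations, let $p_{\beta,a}(X)$ be the fraction of them that transmit on channel $\beta$ at age $a$. For an interval $I=[i,j]$ with integers $0\le i<j$, put $|I|=j-i$, $I^\circ=[i+1,j-1]$, and
\[
\lambda_\beta(X,I)=\frac1\kappa\sum_{Q^i\le a<Q^j}\min\bigl(p_{\beta,a}(X),\,\kappa Q^{-i-1}\bigr).
\]
These quantities have three properties.
\begin{enumerate}
\item[(P1)] If subintervals $I_h$ of $I$ have disjoint interiors, then $\sum_h\lambda_\beta(X,I_h)\le\lambda_\beta(X,I)$.
\item[(P2)] If $X'\subseteq X$ and $|X'|\ge|X|/2$, then $\lambda_\beta(X',I)\le2\lambda_\beta(X,I)$.
\item[(P3)] If $\lambda_\beta(X,I)\le1$, then there is a set $P_\beta$ of at most $2Q^{i+1}$ ages such that a station of $X$ transmits on $\beta$ at ages in $[0,Q^j)\setminus P_\beta$ at most $\kappa\lambda_\beta(X,I)$ times on average.
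\end{enumerate}
The first two are immediate. For the third, let $P_\beta$ consist of the ages below $Q^i$ and the ages below $Q^j$ with $p_{\beta,a}(X)>\kappa Q^{-i-1}$.

\begin{lemma}\label{lem:activate}
Let $|X|\ge\sqrt n$, let $I=[i,j]$ with $|I|\ge3$, and put $T=Q^j$ and $K=T/\kappa$. Assume $K\le n^{1/100}$. Let $H$ be a set of channels on which $\lambda_\beta:=\lambda_\beta(X,I^\circ)\ge1$. For each channel $\beta$, let $P_\beta$ be a set of at most $2Q^{i+1}$ ages. Then one can assign to the stations of $X$ activation steps in $[0,T)$, and declare
\[
O\Bigl(bT/Q+T\sum_{\beta\in H}e^{-\lambda_\beta/8}\Bigr)
\]
slots exceptional, so that the following hold in the steps before $T$.
\begin{enumerate}
\item[(1)] At least $|X|/4$ stations are assigned steps before $T/2$.
\item[(2)] Every transmission on a channel $\beta$ at an age in $P_\beta$ is in an exceptional slot.
\item[(3)] Every non-exceptional slot of a channel $\beta\in H$ is used by at least $|X|\lambda_\beta/(4K)$ stations.
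\end{enumerate}
\end{lemma}

\begin{proof}
Put each step of $[0,T)$ in a set $\Gamma$ independently with probability $Q^{-i-2}$, and let $w=Q^{i+2}/\kappa$. Then $\E|\Gamma|=K/w\ge Q$. For $\beta\in H$ and $Q^{j-1}\le t<T$, the sum
\[
\sum_{\sigma\in\Gamma,\ \sigma\le t}\min\bigl(w\,p_{\beta,t-\sigma}(X),1\bigr)
\]
has mean at least $\lambda_\beta$. Call the slot $(\beta,t)$ \emph{deficient} if this sum is below $\lambda_\beta/2$. By the Chernoff bound, this has probability at most $e^{-\lambda_\beta/8}$. We can thus fix $\Gamma$ so that $|\Gamma|\le1.1K/w$, at least a third of $\Gamma$ precedes $T/2$, and at most $2T\sum_{\beta\in H}e^{-\lambda_\beta/8}$ slots are deficient.

Declare exceptional the deficient slots, the slots before step $Q^{j-1}$, and the slots $(\beta,\sigma+a)$ with $\sigma\in\Gamma$ and $a\in P_\beta$. Their number is as stated, and (2) holds.

Assign to each station an independent uniformly random step of $\Gamma$. A slot as in (3) is used by at least $|X|\lambda_\beta/(2.2K)\ge n^{0.4}$ stations in expectation. There are $bT\le K\ell^2$ slots, so (1) and (3) hold with positive probability by the Chernoff bound.
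\end{proof}

We apply Section~\ref{sec:block} to this assignment as follows. The set $\Sigma$ consists of the slots before step~$T$. Each station of $X$ gives one member, namely the set of slots it uses. The family $\mathcal F_0$ comes from the stations in (1). Activating only the stations of a blocking subfamily yields no success for at least $T/2$ rounds after the first activation. Hence
\begin{equation}\label{eq:reduce}
\text{a blocking subfamily of size $O(K)$ gives $\tau(k)=\Omega(\kappa k)$ for some $k$ with $K\le k=O(K)$.}
\end{equation}
Note that $K$ is an integer and $K\ge Q^3/\kappa\ge b\ell$.

\begin{theorem}\label{thm:lbmany}
Let $b\le2^{\lg^{1/4}n}$. For every deterministic algorithm there is a $k$ with $b\le k\le n$ such that
\[
\tau(k)=\Omega\Bigl(\frac kb\log n\log\log n\Bigr).
\]
\end{theorem}

\begin{proof}
Put $J=\lfloor\ell^{1/4}\rfloor$ and $\delta=2/\lg J$. Let $\kappa$ be the largest power of two not exceeding $c\ell/(b\delta)$, where $c>0$ is a small constant. The function $\chi(\lambda)=\sqrt\lambda/(1+\sqrt\lambda)$ is increasing and concave. Both $\chi(\lambda)-\chi(\lambda/2)$ and $\chi(2\lambda)-\chi(\lambda)$ are $\Theta(\min(\lambda^{1/2},\lambda^{-1/2}))$. Put $\Phi(X,I)=\frac1b\sum_\beta\chi(\lambda_\beta(X,I))$, and choose $X$ and $I\subseteq[0,J]$ to minimize
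\[
\Phi(X,I)+\delta\lg(n/|X|)+\delta\lg(J/|I|).
\]
The minimum is at most $1$, so $|X|\ge n/\sqrt J$ and $|I|\ge\sqrt J$. Write $\lambda_\beta=\lambda_\beta(X,I)$.

Split $I$ into two intervals of length at least $|I|/4$. By minimality, $\Phi$ is at least $\Phi(X,I)-2\delta$ on each of them. By (P1) and concavity, the mean of these two values is at most $\frac1b\sum_\beta\chi(\lambda_\beta/2)$. Therefore
\begin{equation}\label{eq:mid}
\sum_\beta\min\bigl(\lambda_\beta^{1/2},\lambda_\beta^{-1/2}\bigr)=O(b\delta).
\end{equation}

Let $D=\{\beta:\lambda_\beta\le1\}$. For $\beta\in D$, take $P_\beta$ from (P3) and put $q_\beta=\max(\lambda_\beta^{1/2},\ell^{-1/20})$. Let $P_\beta=\emptyset$ for the other channels. Charge a station $\ln(1/q_\beta)$ for each of its transmissions counted in (P3). By~\eqref{eq:mid}, the average charge is at most $\kappa\sum_{\beta\in D}\lambda_\beta^{1/2}=O(c\ell)$, which is at most $d/2$ for small $c$. So the set $X'$ of stations charged at most $d$ contains at least half of $X$.

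Put $\lambda'_\beta=\lambda_\beta(X',I^\circ)$. Then $\lambda'_\beta\le2\lambda_\beta$, and minimality gives $\Phi(X',I^\circ)\ge\Phi(X,I)-2\delta$. Together with~\eqref{eq:mid}, this shows that the nonnegative numbers $\chi(2\lambda_\beta)-\chi(\lambda'_\beta)$ sum to $O(b\delta)$. Using~\eqref{eq:mid} again,
\begin{equation}\label{eq:high}
\sum_{\beta\notin D}\frac1{1+\sqrt{\lambda'_\beta}}
=\sum_{\beta\notin D}\bigl(1-\chi(2\lambda_\beta)\bigr)+\sum_{\beta\notin D}\bigl(\chi(2\lambda_\beta)-\chi(\lambda'_\beta)\bigr)=O(b\delta).
\end{equation}

Apply Lemma~\ref{lem:activate} to $X'$, $I$ and $H=\{\beta\notin D:\lambda'_\beta\ge4\}$. Here $K\le bQ^J\le2^{\ell^{1/3}}$. Classify the slots as follows.
\begin{itemize}
\item A non-exceptional slot of a channel $\beta\in H$ is high, with price $\max(4/\lambda'_\beta,\ell^{-1/20})$.
\item A non-exceptional slot of a channel $\beta\in D$ is low, with price $q_\beta$.
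\item Every other slot is low, with price $1$.
\end{itemize}
By~\eqref{eq:mid} and~\eqref{eq:high}, the prices sum to $O(bT\delta)=O(cK\ell)$, which is at most $Kd$ for small $c$. The other two conditions of Definition~\ref{def:priced} follow from Lemma~\ref{lem:activate} and the choice of $X'$. Lemma~\ref{lem:priced} and~\eqref{eq:reduce} complete the proof.
\end{proof}

\begin{theorem}\label{thm:lbfew}
Let $b\le\lg\lg n$. For every deterministic algorithm there is a $k$ with $b\le k\le n$ such that
\[
\tau(k)=\Omega\Bigl(\frac{k\log n\,\log^{1/b}n}{(\log\log n)^{2+1/b}}\Bigr).
\]
\end{theorem}

\begin{proof}
Put $J=\lfloor\ell/(200\lg Q)\rfloor$, $r=\lfloor(J/5)^{1/b}\rfloor$ and $\Lambda=40\lg\ell$. The bound to be proved is $\Omega(k\ell r/\lg^2\ell)$. If $r<4\Lambda$, it follows from Theorem~\ref{thm:lbmany}, so assume $r\ge4\Lambda$. Let $\kappa$ be the largest power of two not exceeding $dr/(4\Lambda\lg\ell)$. Define $m_b=3$ and $m_h=rm_{h+1}+2$, so that $m_0\le5r^b\le J$.

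We run a process that maintains the following after $h$ iterations:
\begin{itemize}
\item a set $X$ of at least $n/2^h$ stations and an interval $I=[i,j]$ of length $m_h$;
\item a set $D$ of $h$ channels with $\sum_{\beta\in D}\lambda_\beta(X,I)\le\Lambda$;
\item sets $P_\beta$ of at most $2Q^{i+1}$ ages, such that each station of $X$ has at most $d/\lg\ell$ pairs $(\beta,a)$ in its schedule with $\beta\in D$ and $a\in[0,Q^j)\setminus P_\beta$.
\end{itemize}
Initially $X$ contains all stations, $I=[0,m_0]$, and $D$ and all $P_\beta$ are empty.

Suppose that some $\beta\notin D$ has $\lambda_\beta(X,I^\circ)<\Lambda$. Add it to $D$, and split $I^\circ$ into $r$ intervals of length $m_{h+1}$. By (P1), one of them, which becomes the new $I$, satisfies $\sum_{\beta\in D}\lambda_\beta(X,I)\le2\Lambda/r\le1$. Take new sets $P_\beta$ for $\beta\in D$ from (P3). By Markov's inequality, at least half of the stations have at most $4\kappa\Lambda/r\le d/\lg\ell$ of the pairs in question. They form the new $X$, and (P2) restores the remaining condition.

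The process stops after at most $b$ iterations. At that point $\lambda_\beta(X,I^\circ)\ge\Lambda$ for all $\beta\notin D$. Apply Lemma~\ref{lem:activate} with $H$ the complement of $D$. There are $bT\le K\ell^2$ slots, of which $O(K\ell^2\cdot\ell^{-5})\le K/\ell$ are exceptional. Declare the other slots high on $H$ and low on $D$. Lemma~\ref{lem:cover} and~\eqref{eq:reduce} complete the proof.
\end{proof}

\section{An Algorithm for a Known Number of Stations}\label{sec:known}

When only about $k/2^i$ stations are active, a transmission collides with probability $2^{-\Omega(i)}$. So $O(\ell/i)$ transmissions per station suffice for a union bound. These transmissions can be shared among different values of $i$, which keeps their total number at $O(\ell)$.

\begin{theorem}\label{thm:known}
For all $n$, $b$ and $k\le n$, there is a deterministic algorithm with $\tau(k)=O(1+\frac kb\log n)$.
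\end{theorem}

\begin{proof}
Assume~\eqref{eq:k0}, so that $k\ge k_0$. Let $A$ be a large constant. Put
\[
m=\max(1,\lceil\lg(k/k_0)\rceil),\qquad T=24Ak\ell/b,\qquad w_h=\lceil T2^{-h/4}\rceil .
\]
For each \emph{level} $h=1,\dots,2m$, each station chooses $\lceil A\ell/h^2\rceil$ pairs $(\beta,a)$ with $a<w_h$, uniformly and independently. Its schedule consists of all the chosen pairs. It makes at most $3A\ell$ choices in total.

Put $t_i=\sum_{h=i}^mw_h$ and $t_{m+1}=0$. Since $2^m=O(k\ell/b)$, we have $t_1=O(T)$. We show that, with positive probability, every pattern has a success before step $t_1$.

Given a pattern, take the largest $i\le m$ such that at most $k2^{1-i}$ stations are activated before $t_i$. The value $i=1$ always qualifies. At least $j=\lceil k2^{-i}\rceil$ stations are activated by step $t_{i+1}$. This follows from maximality if $i<m$, and from~\eqref{eq:k0} if $i=m$.

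Take as probes the choices of $j$ such stations at levels $i,\dots,2i$. They all fall before step $t_i$, and their number is $z\ge jA\ell/(4i)$. Each probe is uniform over at least $bT2^{-i/2}$ slots. At most $6Ak\ell2^{-i}$ slots before $t_i$ are ever occupied. So each probe hits with conditional probability at most $2^{-i/2}/4$. By Fact~\ref{fact:probes}, the probability that there is no success before $t_i$ is at most
\[
2^z\bigl(2^{-i/2}/4\bigr)^{z/2}=2^{-iz/4}\le n^{-Aj/16}.
\]
For each $i$, the part of the pattern before $t_i$ has at most $(nt_1+1)^{2j}$ possibilities. For large $A$, the union bound over $i$ and these possibilities is less than $1$.
\end{proof}

\section{A General Algorithm for an Unknown Number of Stations}\label{sec:general}

\begin{theorem}\label{thm:general}
For all $n$ and $b$, there is a deterministic algorithm such that, for every $k\le n$,
\[
\tau(k)=O\Bigl(1+k\log n\cdot\frac{r-1}{1+\ln r}\Bigr),\qquad\text{where } r=(\lg4k)^{1/b}.
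\]
\end{theorem}

The fraction is $\Theta(b\log^{1/b}k/\log\log k)$ when $b\le\log\log k$, and $\Theta(\frac1b\log\log k)$ otherwise. This gives the two forms stated in the Introduction.

Assume~\eqref{eq:k0}, and let $A$ be a large constant. For $i\ge2$, put
\[
r_i=i^{1/b},\qquad\phi_i=\frac{r_i-1}{\ln(er_i)},\qquad h_i=ib\Bigl(1-\frac1{r_i}\Bigr).
\]
The sequence $\phi_i$ is increasing, and $\phi_2\ge1/(3b)$. Also $1\le h_i\le i\min(b,\ln i)$, so $h_i^{1/b}\le\min(2r_i,r_i^2)$.

Let $i_0=\max(2,\lfloor\lg k_0\rfloor)$ and $g_{i_0-1}=0$. Put $g_i=\lceil A2^i\ell\phi_i\rceil$ for $i_0\le i\le\max(2,\lceil\ell\rceil)$. By~\eqref{eq:k0}, we have $A2^i\ell\phi_i\ge6$ for large $A$, and hence $g_{i-1}\le\frac23g_i$. \emph{Stage}~$i$ consists of the ages in $[g_{i-1},g_i)$. At each age of stage~$i$, a station transmits on channel $\beta$ independently with probability
\[
p_{i,\beta}=\frac{\ln(er_i)}{24\cdot2^i}\,h_i^{-\beta/b}\le\frac12 .
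\]
A pattern is \emph{$i$-critical} if at most $2^i$ stations are activated before step $g_i$, and at least $2^{i-2}$ are activated by step $g_{i-1}$.

\begin{lemma}\label{lem:general}
An $i$-critical pattern has no success before step $g_i$ with probability at most $\exp(-\Omega(A2^i\ell))$.
\end{lemma}

\begin{proof}
Write $r=r_i$ and $\mu=\ln(er)/24$. Let $\lambda_\beta(t)$ be the sum of the probabilities $p_{j,\beta}$ over the stations active at step $t$, each taken at its current stage $j$. We use this notation for $\beta=0$ as well. For $t<g_i$, we have
\[
1\le\lambda_{\beta-1}(t)/\lambda_\beta(t)\le\min(2r,r^2).
\]
For $g_{i-1}\le t<g_i$, we have $\lambda_0(t)\ge2^{i-2}p_{i,0}=\mu/4$. By concavity of $x^{1/b}$, we have $(r_j-1)/h_j=r_j/(jb)\le j^{1/b}-(j-1)^{1/b}$. Therefore
\[
\sum_{t<g_i}\lambda_b(t)\le2^i\sum_{j=i_0}^ig_jp_{j,b}\le\frac{A2^i\ell}{12}\sum_{j=2}^i\frac{r_j-1}{h_j}\le\frac{A2^i\ell}{12}(r-1)\le2\mu g_i .
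\]
So at least $g_i/6$ steps $t<g_i$ satisfy both $\lambda_0(t)\ge\mu/4$ and $\lambda_b(t)\le12\mu$. We show that each such step satisfies
\begin{equation}\label{eq:rate}
\sum_{\beta=1}^b\lambda_\beta(t)4^{-\lambda_\beta(t)}=\Omega(1/\phi_i).
\end{equation}

Suppose $r\ge\sqrt2$. The first $\beta\ge1$ with $\lambda_\beta(t)\le12\mu$ has $\lambda_\beta(t)\ge\mu/(8r)$. The function $\lambda4^{-\lambda}$ is unimodal, and $4^{-12\mu}\ge1/(er)$. So this channel alone contributes $\Omega(\mu/r)=\Omega(1/\phi_i)$.

Suppose $r<\sqrt2$, so that $\mu=\Theta(1)$. The first $\beta\ge0$ with $\lambda_\beta(t)\le12\mu$ has $\lambda_\beta(t)\ge\mu/4$. Every channel $\beta'$ within distance $b/(2\lg i)$ of this index has $\lambda_{\beta'}(t)\in[\mu/8,24\mu]$. Since $1<b/(2\lg i)\le b/2$, the number of such channels is $\Omega(b/\lg i)=\Omega(1/\phi_i)$.

This proves~\eqref{eq:rate}. Distinct slots are independent, so Fact~\ref{fact:one} bounds the probability of failure by $\exp(-\Omega(g_i/\phi_i))$.
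\end{proof}

\paragraph{Proof completed.}
The part of an $i$-critical pattern before $g_i$ has at most $(ng_i+1)^{2^i}=\exp(O(2^i(\ell+\ln A)))$ possibilities. For large $A$, Lemma~\ref{lem:general} and the union bound give schedules under which, for all $i$, every $i$-critical pattern has a success before $g_i$.

Given a pattern with at most $k$ stations, take the least $i\ge i_0$ such that at most $2^i$ stations are activated before $g_i$. The pattern is $i$-critical, by minimality or by~\eqref{eq:k0}. Since $i\le\lg4k$, Theorem~\ref{thm:general} follows. \qed

\section{A Specialized Algorithm for One Channel}\label{sec:one}

\begin{theorem}\label{thm:one}
For $b=1$, there is a deterministic algorithm such that, for every $k\le n$,
\[
\tau(k)=O\Bigl(\frac{k\log n\log k}{\log\log k\,\log\log\log k}\Bigr).
\]
\end{theorem}

A schedule with independent bits may stay silent through a long quiet period. We prevent this by also forcing one transmission in each short window of ages.

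Let $i_0$ be a large constant, and let $A$ be large in terms of $i_0$. Until the end of the proof of Lemma~\ref{lem:one}, implied constants depend on neither. For $i_0\le j\le\max(2i_0,\lceil\ell\rceil)$, stage $j$ consists of $q_j$ consecutive \emph{cells} of $h_j$ ages each, where
\[
q_j=\Bigl\lceil\frac{A\ell}{\ln\ln j}\Bigr\rceil,\qquad h_j=\Bigl\lceil\frac{1000\cdot2^jj}{\ln j}\Bigr\rceil .
\]
Let $g_j$ be the total length of stages $i_0,\dots,j$. Both $h_j$ and $q_jh_j$ grow by a factor between $\frac32$ and $3$ from one stage to the next. We have
\begin{equation}\label{eq:stages}
q_jh_j\le g_j\le3q_jh_j,\qquad g_{j-1}\le\tfrac23g_j,\qquad\sum_{j'\le j}q_{j'}\le2jq_j .
\end{equation}

A station makes two kinds of transmissions, and all its choices are independent. At each age of stage $j$, it makes a \emph{free} transmission with probability $1/h_j$. In each cell, it makes a \emph{forced} transmission at one uniformly random age.

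In this section, for $i\ge2i_0$, a pattern is \emph{$i$-critical} if at most $2^i$ stations are activated before $g_i$, and at least $2^{i-2i_0}$ are activated by step $g_{i-1}$.

\begin{lemma}\label{lem:one}
An $i$-critical pattern has no success before step $g_i$ with probability at most $2\exp(-A\ell2^{i-2i_0}/20)$.
\end{lemma}

\begin{proof}
Put $T=g_i$, $M=A2^i\ell$ and $\eta=(\ln\ln i)/\ln i$. Note that $M=\Theta(T\ln i\,\ln\ln i/i)$. For $t<T$, let the \emph{load} $\lambda(t)$ be the sum of $1/h_j$ over the active stations, each taken at its current stage $j$.

\medskip\noindent\emph{Case 1: $\sum_t\lambda(t)16^{-\lambda(t)}\ge M$.}
Let $Z_t$ be the number of forced transmissions at step $t$, and let $\alpha_t$ be the probability of exactly one free transmission at $t$. The $Z_t$ are occupancy numbers of independent balls in bins. They are thus negatively associated, so $\E\prod_tf_t(Z_t)\le\prod_t\E f_t(Z_t)$ for all nonnegative nondecreasing functions $f_t$~\cite{DR}. By Fact~\ref{fact:one}, the probability of failure is at most
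\[
\E\prod_t\bigl(1-\alpha_t\mathbf 1[Z_t=0]\bigr)\le\prod_t\bigl(1-\lambda(t)16^{-\lambda(t)}\bigr)\le e^{-M}.
\]

\noindent\emph{Case 2: $\sum_t\lambda(t)16^{-\lambda(t)}<M$.}
Call a step \emph{quiet} if its load is at most $1$, \emph{crowded} if its load exceeds $(\ln i)/10$, and \emph{moderate} otherwise. The loads of quiet steps sum to at most $16M$. There are at most $Mi^{0.3}\le T/\sqrt i$ moderate steps. By~\eqref{eq:stages}, all loads sum to at most $2^{i+1}iq_i\le(T\ln i)/500$, so at most $T/50$ steps are crowded.

We first find long intervals in which nearly all steps are quiet. Let $N_j(t)$ be the number of stations activated in $(t-g_j,t]$. Then $\sum_jN_j(t)/h_j\le3\lambda(t)$. Hence some $j$ with $i-\frac12\lg i\le j\le i-20$ satisfies
\[
\sum_{t\text{ quiet}}N_j(t)=O(Mh_j/\ln i)=O(\eta2^jT).
\]
By Markov's inequality, all but $T/25$ steps are quiet and have $N_j(t)=O(\eta2^j)$. Call these steps \emph{anchors}.

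The interval $[g_{i-1},T)$ has length at least $T/3$. Divide it into $O(\sqrt i)$ blocks of length $\lfloor g_j/4\rfloor$, ignoring the remainder. Call a block \emph{good} if the next block contains an anchor. The union $U$ of the good blocks has size at least $T/4$.

Consider a good block, with an anchor $t$ in the next block. A station activated by step $t-g_j$ has, throughout the good block, at least half the age it has at $t$. These stations therefore contribute $O(\lambda(t))=O(1)$ to the load of each step of the block. There are $O(\eta2^j)$ other stations active in the block, and each contributes at most $2jq_j$ over the whole block. So the block contains $O(\eta2^jjq_j/\ln i)=O(\eta g_j)$ crowded steps. It follows that only $O(\eta T)$ steps of $U$ are not quiet.

Fix $z=2^{i-2i_0}$ stations activated by step $g_{i-1}$. For each of them, the ages before stage $i-10$ account for at most $T/80$ steps. Cells that cross block boundaries account for $O(\sqrt i\,h_i)\le T/80$ steps, because $q_i\ge i/\ln\ln i$. So each of these stations has at least $q=\lceil q_i/5\rceil$ cells inside $U$ of length $\Omega(h_i)$. Take as probes its forced transmissions in $q$ such cells. There are $zq\le\eta T$ probes.

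The number of other transmissions in quiet steps is a sum of independent indicators with mean at most $32M\le\eta T/6$. It exceeds $\eta T$ with probability at most $2^{-\eta T}\le e^{-M}$. Suppose that it does not. Then only $O(\eta T)$ steps of $U$ are ever occupied.

Reveal the probes station by station. Given the past, the probes of one station hit independently, and their expected number of hits is $O(\eta T/h_i)=O(\eta q)$. The total number $W$ of hits therefore satisfies $\E\,\eta^{-W}\le e^{O(zq)}$. By Fact~\ref{fact:probes}, failure requires $W\ge zq/2$. For large $i_0$, this has probability at most
\[
\bigl(e^{O(1)}\sqrt\eta\,\bigr)^{zq}\le\exp\bigl(-\tfrac14zq\ln\ln i\bigr)\le\exp(-A\ell z/20).\qedhere
\]
\end{proof}

\paragraph{Proof completed.}
The part of an $i$-critical pattern before $g_i$ has $\exp(O(2^i(\ell+i_0+\ln A)))$ possibilities. For large $A$, the union bound gives schedules under which, for all $i$, every $i$-critical pattern has a success before $g_i$.

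A pattern with at most $k$ stations is $i$-critical for the least $i\ge2i_0$ such that at most $2^i$ stations are activated before $g_i$. This $i$ is at most $\lg k+O(1)$, and $g_i=O(2^i\ell\,i/(\ln i\,\ln\ln i))$. Theorem~\ref{thm:one} follows. \qed

\section{Conclusion}

When $k\le n^{1-\Omega(1)}$ is known, deterministic wake-up takes time $\Theta(1+\frac kb\log n)$, so arbitrary activation times cost only a constant factor. When $k$ is unknown, the worst-case overhead is $\Theta(\log\log n)$ for $\log\log n\le b\le2^{\log^{1/4}n}$, and $(\log n)^{1/b-o(1)}$ for constant $b$.

Three questions remain open.
\begin{itemize}
\item For $b=o(\log\log n)$, we have not determined the exact order of the overhead. On one channel it lies between $\Omega(\log n/(\log\log n)^3)$ and $O(\log n/(\log\log n\,\log\log\log n))$.
\item The upper limit on $b$ in Theorem~\ref{thm:lbmany} comes from the bound on $K$ in Lemmas~\ref{lem:source} and~\ref{lem:closed}. We do not know whether the theorem extends to polynomially many channels.
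\item For known $k=n^{1-o(1)}$, the gap between $\log n$ and $\log\frac nk$ remains.
\end{itemize}

\end{document}
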